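\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Min}[1]{\widetilde{\mathcal M}_{1,#1}}
\newcommand{\G}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tail}{\mathbf T}
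\newcommand{\Div}{\mathbf D}
\newcommand{\Ell}{\mathbf{Ell}}
\newcommand{\cEll}{\overline{\mathbf{Ell}}}
\newcommand{\Nod}{\mathbf{Nod}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\tnu}{\tilde\nu}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Chow groups of modular compactifications of $\M_{1,n}$]{Generators, relations and torsion in the Chow groups of modular compactifications of $\M_{1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one list of relations, uniform in $n$, for all modular compactifications of $\M_{1,n}$ by Gorenstein curves with smooth, distinct markings, whether the compactification is smooth or singular. For $n\le 10$, which is the whole range in which the Chow groups have finite rank, it determines them with integer coefficients. For every $n$, in characteristic zero and after inverting $6$, it presents the tautological subgroup. We deduce that the tautological ring of $\oM_{1,n}$ has $p$-torsion, for a prime $p\ge5$, exactly when $n\ge 2p+1$. The main tool is Hodge cohomology in mixed characteristic.
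\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Mumford's work \cite{Mum}, explicit presentations of Chow rings have been a basic goal in the study of moduli of curves. With integer coefficients, Keel \cite{Keel} settled genus zero for any number of markings. In genus one, Battistella and Di Lorenzo \cite{BDL} computed the integral Chow ring of $\oM_{1,n}(Q)$ for $n\le6$. Here $Q$ is a set of partitions of $[n]=\{1,\dots,n\}$ that is closed under coarsening and omits the discrete partition. The stacks $\oM_{1,n}(Q)$, due to Bozlee, Kuo and Neff \cite{BKN}, are all the modular compactifications of $\M_{1,n}$ by Gorenstein curves with smooth, distinct markings. The choice $Q=\emptyset$ gives $\oM_{1,n}$.

Two things change for larger $n$. From $n=7$ on, some of these stacks are singular, so one must ask for Chow groups. From $n=11$ on, their Chow groups over $\CC$ have infinite rank, because they surject onto those of $\M_{1,n}$ (see \cite[\S3]{Lar}). One must then ask for the \emph{tautological subgroup} $R^*\subseteq A^*$. This is the span of the closures of the strata of curves of fixed topological type, multiplied by powers of the Hodge class $\lambda$. We give a presentation that covers every $n$ and every $Q$.

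For $B\subseteq[n]$ with $|B|\ge2$, let $\tau_B$ be the divisor of curves with a rational tail marked by $B$. Put $\Delta_{ij}=\sum_{B\ni i,j}\tau_B$. For a partition $S$, let $\tau_S$ be the product of the $\tau_B$ over the parts $B$ of $S$ with $|B|\ge2$. Our groups are modules over the ring
\[
\sT_n=\ZZ[\lambda,\tau_B]\Big/\big(\tau_B\tau_{B'}\text{ for }\emptyset\ne B\cap B'\subsetneq B,B';\quad \tau_B(\lambda+\Delta_{ij})\text{ for }i,j\in B\big).
\]
A \emph{necklace} $\sigma=(\sigma_1,\dots,\sigma_c)$ is an ordered partition of $[n]$ up to rotation and reversal, and $|\sigma|$ is its underlying partition. It indexes the class $\nu_\sigma$, of codimension $c$, of curves with a cycle of $c$ rational components marked by $\sigma_1,\dots,\sigma_c$. Put $\tnu_\sigma=2\nu_\sigma$ if $c\le2$, and $\tnu_\sigma=\nu_\sigma$ otherwise. Let $\sP_n$ be the $\sT_n$-module with generators $1$ and $\nu_\sigma$, and with the relations
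\begin{align}
\nu_{([n])}&=12\lambda,\tag{R1}\\
\tau_B\,\nu_\sigma&=0&&\text{if $B$ lies in no part of $\sigma$},\tag{R2}\\
\lambda\,\tnu_\sigma&=\lambda\,\tnu_{\sigma'}&&\text{if }|\sigma|=|\sigma'|,\tag{R3}\\
(\lambda+\Delta_{ij})\,\tnu_\sigma&=\sum_{\substack{\sigma_1=A\sqcup A'\\ i\in A,\ j\in A'}}\tnu_{(A,A',\sigma_2,\dots,\sigma_c)}&&\text{for }i,j\in\sigma_1,\tag{R4}\\
2\,G_{ij|hl}&=\sum_{\substack{[n]=A\sqcup A'\\ i,j\in A,\ h,l\in A'}}\nu_{(A,A')}.\tag{R5}
\end{align}
In the last one, which is a form of Getzler's relation, we write $\Delta_{ijh}=\Delta_{ij}\Delta_{ih}$ and
\begin{multline*}
G_{ij|hl}=\lambda^2+\lambda(\Delta_{ih}+\Delta_{il}+\Delta_{jh}+\Delta_{jl}-2\Delta_{ij}-2\Delta_{hl})\\
+\Delta_{ij}\Delta_{hl}+\Delta_{ih}\Delta_{jl}+\Delta_{il}\Delta_{jh}-\Delta_{ijh}-\Delta_{ijl}-\Delta_{ihl}-\Delta_{jhl}.
\end{multline*}
Set $\epsilon_S=\lambda\tnu_\sigma$ for any $\sigma$ with $|\sigma|=S$. Finally, let $\sP_n(Q)$ be the quotient of $\sP_n$ by the elements killed by a power of $6$, by $\tau_S\sP_n$ for $S\in Q$, and by $\sT_n\epsilon_S$ for $S\notin Q$.

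\begin{theorem*}
Let $\oM_{1,n}(Q)$ be any of the compactifications above.
\begin{enumerate}
\item If $n\le10$ and the characteristic is not $2$ or $3$, then with integer coefficients
\[A^*(\oM_{1,n}(Q))=R^*(\oM_{1,n}(Q))\simeq\sP_n(Q).\]
\item For every $n$, in characteristic zero,
\[R^*(\oM_{1,n}(Q))[\tfrac16]\simeq\sP_n(Q)[\tfrac16].\]
The inclusion of this group in $A^*(\oM_{1,n}(Q))[\frac16]$ remains injective modulo every integer.
\item In characteristic zero, let $q>1$ be a power of a prime $p\ge5$. Then $R^r(\oM_{1,n})$ contains an element of order $q$ if and only if $q+1\le r\le n-q$.
\end{enumerate}
\end{theorem*}

When $\oM_{1,n}(Q)$ is smooth, Proposition \ref{prop:ring} determines the product on the groups in (1) and (2). Corollary \ref{cor:torsion} gives the whole torsion subgroup of $R^*(\oM_{1,n})[\frac16]$. It is first non-zero for $n=11$, where it is $\ZZ/5$, in codimension $6$. For $n\ge11$ we determine neither the $2$- and $3$-primary torsion nor what happens in positive characteristic.

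\subsection{Strategy of proof}
Following \cite{BDL}, we obtain every $\oM_{1,n}(Q)$ by excision from a single stack $\G_{1,n}$ of Gorenstein curves. Relations (R1)--(R5) are proved there directly, without assuming smoothness. The difficulty is to show that there are no others. For $n\ge11$ this includes showing that non-tautological cycles on the excised loci create no new relations among tautological ones.

We solve both problems by constructing a retraction of the Chow groups onto $\sP_n$. A cycle in characteristic zero extends over a discrete valuation ring $O$ of residue characteristic $p\ge5$, and it has a class in $H^r(\oM_{1,n,O},\Omega^r)$. We show that this group is the tautological group tensored with $O$, torsion included. The key vanishing comes from the projection to $\oM_{1,1}$ and the absence of modular forms of weights $1,2,3$. The torsion is the cokernel of a Kodaira--Spencer map, whose matrix is a direct sum of inclusion matrices of subsets.

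For $n\le10$ we show separately that $A^*(\G_{1,n})$ is tautological and torsion-free. This settles the primes $2$ and $3$.

\subsection{Relation to previous work}
With rational coefficients, Belorousski \cite{Bel} proved that $A^*(\oM_{1,n})$ is tautological for $n\le10$. Getzler \cite{Get} found his relation in cohomology, and Pandharipande \cite{Pan} lifted it to the Chow ring. Petersen \cite{Pet} proved that, together with the genus zero relations, it gives all rational relations among the strata of $\oM_{1,n}$. Part (2) extends this statement to $\ZZ[\frac16]$ and to every $Q$, and our proof does not use it.

With integer coefficients the closest work is \cite{BDL}, to which we refer for the earlier results with $n\le4$. From it we take the stack $\G_{1,n}$, the relations defining $\sT_n$, and the use of patching \cite{DLV}. It also contains (R1), the proportionality of $[\cEll_S]$ and $\lambda\nu_\sigma$ for at most four parts, and the symmetrisation of (R5) for $n=4$. Bishop \cite{Bis} computed $A^*(\M_{1,n})$ for $n\le10$, and part (1) uses that result. Lemma \ref{lem:ct} is an integral version of Tavakol's argument \cite{Tav} for curves of compact type. Over $\CC$, computing Hodge cohomology from the Kodaira--Spencer complex is classical \cite{Zuc}.

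\subsection{Organization of the paper}
Section \ref{sec:strata} describes the strata of $\G_{1,n}$, and Section \ref{sec:relations} proves the relations. Section \ref{sec:hodge} computes Hodge cohomology and proves part (3). Section \ref{sec:G} treats the Chow groups of $\G_{1,n}$, and Section \ref{sec:Q} deduces parts (1) and (2).

\subsection{Conventions}
The base field $k$ has characteristic neither $2$ nor $3$. Chow groups of quotient stacks are those of \cite{EG}, graded by codimension even for singular stacks. Indices $i,j,h,l$ in one formula are distinct. We write $\ell(S)$ for the number of parts of $S$ and $\Hcal$ for the Hodge line bundle.

\section{The strata of the stack of Gorenstein curves}\label{sec:strata}

\subsection{Cores and tails}
We recall some facts from \cite{SmyI,SmyII,LP}, in the form given in \cite[\S\S2--5]{BDL}. Let $\G_{1,n}$ be the stack of reduced Gorenstein curves of genus one with $n$ smooth, distinct markings and ample log canonical bundle. It is an irreducible quotient stack of dimension $n$. Each curve is a \emph{core} with rational trees attached at nodes. The core is smooth, or a cycle of rational curves, or a union of $m$ rational branches through an elliptic $m$-fold point. The smooth locus $\G_{1,n}^{sm}$ is obtained by excluding the last case for $m\ge6$.

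The curves without tails form an open substack $\Min{m}=[U_m/\Gm]$ of $\G_{1,m}$. The scheme $U_m$ parametrises such curves with a generator $\omega$ of the dualising sheaf. It is a normal affine cone with positive weights, and its vertex $o$ is the elliptic $m$-fold point. It is an affine space for $m\le5$.

Let $S$ be a partition of $[n]$, and put $\oM_S=\prod_{B\in S,\,|B|\ge2}\oM_{0,B\cup\{\star\}}$. We use the following loci.
\begin{itemize}
\item $\Tail_S\simeq\Min{\ell(S)}\times\oM_S$ consists of the curves on which the trees and the markings of the core partition $[n]$ according to $S$.
\item $\Ell_S$ consists of the curves with an elliptic point whose branches, with their trees, partition $[n]$ according to $S$. It has codimension $\ell(S)+1$ and is a vector bundle over $\oM_S\times B\Gm$. Its closure $\cEll_S$ lies in the union of the $\Ell_{S'}$ with $S'$ refining $S$.
\item $\Nod_\sigma$ is the closure of the locus where the core is a cycle whose components, with their trees, are marked by $\sigma_1,\dots,\sigma_c$ in this order. We put $\nu_\sigma=[\Nod_\sigma]$.
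\end{itemize}
The proper Deligne--Mumford stack $\oM_{1,n}(Q)$ is
\begin{equation}\label{eq:Q}
\oM_{1,n}(Q)=\G_{1,n}\smallsetminus\Big(\bigcup_{S\in Q}\Tail_S\cup\bigcup_{S\notin Q}\Ell_S\Big).
\end{equation}

A \emph{nest} $\mathcal N$ is a family of subsets of $[n]$ of size at least $2$, any two of which are disjoint or nested. The \emph{children} of $B\in\mathcal N$ are the maximal members of $\mathcal N$ properly contained in $B$, together with the remaining singletons of $B$. Let $c_B$ be their number, and put $\tau_{\mathcal N}=\prod_{B\in\mathcal N}\tau_B$.

The deformation space of a reduced pointed curve is smooth over the product of the deformation spaces of its singularities. So the smoothing parameters of the separating nodes are coordinates independent of the singularities of the core. In particular $\G_{1,n}$ is normal, and the curves with a tail marked by $B$ form a Cartier divisor $\Div_B\simeq\G_{1,n-|B|+1}\times\oM_{0,B\cup\{\star\}}$. These divisors are transverse to one another, to $\Nod_\sigma$ and to $\cEll_S$. The last two loci meet $\Div_B$ only if $B$ lies in a part of $\sigma$, respectively $S$. The closures of the strata by topological type therefore have classes
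\begin{equation}\label{eq:strata}
\tau_{\mathcal N},\qquad\tau_{\mathcal N}\,\nu_\sigma,\qquad\tau_{\mathcal N}\,[\cEll_S],
\end{equation}
where in the last two cases each member of $\mathcal N$ lies in a part.

\subsection{The ring of tail divisors}
The ring $\sT_n$ acts on $A^*(\G_{1,n})$. Indeed, $\Div_B$ and $\Div_{B'}$ are disjoint unless $\{B,B'\}$ is a nest. On $\oM_{1,n}$, the divisor $\Delta_{ij}$ is the pullback of $\Div_{\{1,2\}}\subset\oM_{1,2}$, whose normal bundle is $\Hcal^{-1}$. So $\Hcal(\Delta_{ij})$ is trivial on $\Div_B\cap\oM_{1,n}$ for $i,j\in B$. The trivialisation extends to $\Div_B$, which is normal, because the complement has codimension $2$.

Call a monomial $\tau^\mu=\prod\tau_B^{\mu_B}$ \emph{admissible} if its support is a nest and $\mu_B\le c_B-2$ for every $B$ in the support. Let $J_S\subset\sT_n$ be the ideal generated by the $\tau_B$ with $B$ in no part of $S$, and by the $\lambda+\Delta_{ij}$ with $i,j$ in the same part.

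\begin{lemma}\label{lem:T}
The following hold.
\begin{enumerate}
\item The $\tau_{\mathcal N}$ span $\sT_n$ over $\ZZ[\lambda]$.
\item If $i,j\in B$, then $\tau_B\Delta_{ih}=\tau_B\Delta_{jh}$. In particular $\Delta_{ijh}$ is symmetric in its indices.
\item The admissible monomials span $\sT_n$ over the subring generated by $\lambda$ and the $\Delta_{ij}$.
\item $\sT_n/J_S\simeq A^*(\oM_S)[\lambda]$, and $\sT_n$ acts on $A^*(\Tail_S)$ through this quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show that the span is stable under $\tau_B$, by descending induction on $|B|$. Only $\tau_B\tau_{\mathcal N}$ with $B\in\mathcal N$ needs attention. Take $i,j$ in different children of $B$. The relation $(\lambda+\Delta_{ij})\tau_{\mathcal N}=0$ expresses $\tau_B\tau_{\mathcal N}$ through $\lambda\tau_{\mathcal N}$ and terms $\tau_{B'}\tau_{\mathcal N}$ with $B'\supsetneq B$ or $B'\notin\mathcal N$.

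(2) If $h\in B$, both sides equal $-\lambda\tau_B$. Otherwise both equal $\tau_B\sum_{B'\supseteq B\cup\{h\}}\tau_{B'}$.

(3) Suppose that $\tau^\mu$ is supported on a nest and that $\mu_B\ge c-1$, where $B$ has children $B_1,\dots,B_c$. Choose $i_a\in B_a$ and put $t=\sum_{B'\supseteq B}\tau_{B'}$. Then
\[
\prod_{|B_a|\ge2}\tau_{B_a}\cdot\prod_{a=2}^c(\Delta_{i_1i_a}-t)=0.
\]
To see this, note that $\Delta_{i_1i_a}-t$ is the sum of the $\tau_{B'}$ with $i_1,i_a\in B'$ and $B'\not\supseteq B$. In a non-zero monomial these sets $B'$ form a chain. Its largest member contains every $i_a$, hence every $B_a$, which is impossible.

Now expand the relation in powers of $t$, treating the $\Delta_{ij}$ as coefficients, and give $\tau_{B'}$ the weight $n+1-|B'|$. The unique term of highest weight is $\pm\tau_B^{c-1}\prod\tau_{B_a}$, and it divides $\tau^\mu$. We conclude by induction on the weight.

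(4) Modulo $J_S$ we can eliminate $\tau_B$ for each part $B$ of $S$. The linear relations that remain say that $\sum_{i,j\in B'\subsetneq B}\tau_{B'}$ does not depend on $i,j\in B$. With the monomial relations, this is Keel's presentation \cite{Keel} of $A^*(\oM_S)$. The ideal $J_S$ acts trivially on $A^*(\Tail_S)$ by the discussion above, and the remaining $\tau_{B'}$ restrict to the boundary divisors of $\oM_S$.
\end{proof}

\begin{lemma}\label{lem:vertex}
If $0\ne\alpha\in A^*(\oM_S)[\lambda]\otimes\CC$, then $\alpha\cdot[\{o\}\times\oM_S]$ is non-zero in $A^*(\Tail_S)\otimes\CC$. Over $k=\CC$ it is also non-zero in Borel--Moore homology.
\end{lemma}

\begin{proof}
Embed $U_{\ell(S)}$ in a representation of $\Gm$ with positive weights $w_1,\dots,w_d$. The class pushes forward to $w_1\cdots w_d\,\lambda^d\alpha\ne0$.
\end{proof}

We need patching in the following form; compare \cite[\S4]{BDL}.

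\begin{lemma}\label{lem:patch}
Let $V\subseteq\G_{1,n}^{sm}$ be an open substack containing every $\Tail_S$ with $\ell(S)\le4$. A class on $V$ is zero if it vanishes on each of these $\Tail_S$ and on the complement of their union.
\end{lemma}

\begin{proof}
Add the $\Tail_S$ to the complement one at a time, by decreasing length. At each step the class is the pushforward of some $\beta\in A^*(\Tail_S)=A^*(\oM_S)[\lambda]$, and its restriction to $\Tail_S$ is $\tau_S\beta$. By Lemma \ref{lem:T}(4), $\tau_S$ is monic in $\lambda$ up to sign. Hence $\beta=0$.
\end{proof}

\subsection{Chow groups of strata}
For $I\subseteq[n]$, let $W_I\subseteq\Min{n}$ be the open substack where every irreducible component contains a marking from $I$. Forgetting the other markings gives a smooth map $W_I\to\Min{|I|}$. Its fibres parametrise $n-|I|$ further distinct smooth points. The cycle of $c$ rational curves with one marking on each component is unique, once the necklace is fixed. It gives a $\Gm$-orbit in $U_c$, with stabiliser of order $2$ if $c\le2$ and trivial otherwise.

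\begin{lemma}\label{lem:generation}
Let $Z$ be a stratum of $\G_{1,n}$. If its curves have singular core, or if $n\le10$, then $A^*(Z)$ is spanned by the powers of $\lambda$.
\end{lemma}

\begin{proof}
The stratum $Z$ is the product of a stratum of some $\Min{m}$ with spaces $\M_{0,d}$, which are open in affine spaces. So we may assume $Z\subseteq\Min{m}$. The ring $A^*(\M_{1,m})$ is generated by $\lambda$ for $m\le10$, over any field of characteristic not $2$ or $3$, by \cite[Theorem 1.1 and \S2]{Bis}.

If the core is singular, choose $I$ with one marking on each component. The preimage of $Z$ in $U_m$ is open in a fibre product of $\Aaff^1$-bundles, namely the normalised components with the marking from $I$ removed. The base is the vertex of $U_{|I|}$ or an orbit isomorphic to $\Gm$. This preimage is thus open in an affine space, so $A^*(Z)/(\lambda)=\ZZ$.
\end{proof}

\section{Relations among the nodal loci}\label{sec:relations}

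Fix a necklace $\sigma$ with $c$ parts. Put $\oM_\sigma=\prod_a\oM_{0,\sigma_a\cup\{0,\infty\}}$. The gluing map $\oM_\sigma\to\oM_{1,n}$ pushes the fundamental class forward to $\tnu_\sigma$. Let $\widehat N_\sigma\supset\oM_\sigma$ be the normalisation of $\Nod_\sigma$ in $\oM_\sigma$.

On $\oM_\sigma$ the bundle $\Hcal$ has a nowhere vanishing section $s$, the differential with residue $1$ at the points labelled $0$. For $i,j\in\sigma_1$, let $z$ be the coordinate on the first component with values $0,1,\infty$ at $0,p_j,\infty$. Put $g=z(p_i)-1$.

\begin{lemma}\label{lem:order}
Exactly one prime divisor of $\widehat N_\sigma$ lies outside $\oM_\sigma$. It maps birationally onto $\cEll_{|\sigma|}$, and both $s$ and $g$ vanish on it to order one.
\end{lemma}

\begin{proof}
Suppose first that $n=c$, and let $C$ be the marked cycle. The orbit map $u\mapsto(C,u^{-1}s)$ extends to a finite map $\Aaff^1\to U_c$ sending $0$ to the vertex. Thus $\widehat N_\sigma=[\Aaff^1/\Gm]$ and $s=u\omega$.

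In general, take a divisor of $\Nod_\sigma$ outside $\oM_{1,n}$. Its general curve has no tails, because $\Nod_\sigma\cap\Div_B$ is generically nodal. Say it has an elliptic $m$-fold point; then $m\le c$ by codimension. Choose $I$ with one marking on each branch. Since $W_I$ meets $\Nod_\sigma$, every part of $\sigma$ meets $I$. So $m=c$, and $I$ has one element in each part.

For any such $I$, the stack $W_I\times_{\Min{c}}[\Aaff^1/\Gm]$ is smooth over $[\Aaff^1/\Gm]$. The smooth locus of the curve over $\Aaff^1$ has $c$ connected components, one for each section, and each has special fibre $\Aaff^1$. So the connected components of this stack correspond to the distributions of the markings outside $I$. One of them is $\widehat N_\sigma|_{W_I}$, and its divisor $u=0$ maps isomorphically onto $\Ell_{|\sigma|}\cap W_I$. This proves everything except the claim on $g$.

For that, take $j\in I$, and let $V\to\Aaff^1$ be the component of the smooth locus containing $p_j$. The function $z$ is a unit away from the special fibre $V_0\simeq\Aaff^1$, and it equals $1$ on $p_j$. It is therefore a unit on $V$, equal to $1$ on $V_0$. Write $z=1+uf$. From $dz/z=s=u\omega$ we get $df=z\omega$, so $f$ does not vanish identically on $V_0$.
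\end{proof}

\begin{proposition}\label{prop:R14}
Relations {\rm(R1)--(R4)} hold in $A^*(\G_{1,n})$, and $\lambda\tnu_\sigma=[\cEll_{|\sigma|}]$.
\end{proposition}

\begin{proof}
Relation (R1) holds on $\oM_{1,n}$, whose complement has codimension $2$. Relation (R2) expresses an empty intersection. Pushing forward the divisor of $s$ gives $\lambda\tnu_\sigma=[\cEll_{|\sigma|}]$, and hence (R3).

On $\oM_\sigma$, the zero divisor of $g$ separates $\{i,j\}$ from $\{0,\infty\}$, so it is the pullback of $\Delta_{ij}$. The polar divisor separates $\{i,\infty\}$ from $\{j,0\}$, so it pushes forward to the right side of (R4). By Lemma \ref{lem:order}, the only other term in the divisor of $g$ pushes forward to $\lambda\tnu_\sigma$.
\end{proof}

\begin{corollary}\label{cor:restriction}
The restriction of $\tnu_\sigma$ to $\Tail_S$ is zero unless $S$ refines $|\sigma|$. In that case, let $\sigma_a$ be a union of $m_a$ parts of $S$, and put $m=\ell(S)$. Then
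\[
\tnu_\sigma|_{\Tail_S}=24\,\frac{\prod_a(m_a-1)!}{(m-1)!}\,\lambda^c
\]
after inverting $\lambda$ and all non-zero integers. For $m\le5$ this holds in $A^*(\Tail_S)$ itself.
\end{corollary}

\begin{proof}
By transversality we may work on $\Min{m}$, where $\Delta_{ij}=0$. We claim that
\[\lambda^{m-c+1}\tnu_\sigma=\prod_a(m_a-1)!\cdot[o].\]
For $c=m$ this is Proposition \ref{prop:R14}. The general case follows by descending induction on $c$, using (R4) and the identity $\sum_{b=1}^{d-1}\binom{d-2}{b-1}(b-1)!\,(d-b-1)!=(d-1)!$. For $c=1$, relation (R1) turns the claim into $24\lambda^{m+1}=(m-1)!\,[o]$, and the formula follows. For $m\le5$ we have $A^*(\Min{m})=\ZZ[\lambda]$, so nothing needs to be inverted.
\end{proof}

\begin{proposition}\label{prop:R5}
Relation {\rm(R5)} holds in $A^2(\G_{1,n})$.
\end{proposition}

\begin{proof}
Let $n=4$. On $\Tail_S$ the class $\Delta_{ij}$ is $-\lambda$ if $i,j$ lie in one part, and $0$ otherwise. Substituting, $2G_{12|34}$ restricts to $2\lambda^2,6\lambda^2,6\lambda^2,12\lambda^2$ for
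\[S=1|2|3|4,\qquad 12|3|4,\qquad 1|2|34,\qquad 12|34,\]
and to zero for the other partitions. By Corollary \ref{cor:restriction}, so does $\nu_{(12,34)}$. The two classes agree by Lemma \ref{lem:patch}.

For $n>4$, the relation holds on $\oM_{1,n}$ by pullback from $\oM_{1,4}$. On $\G_{1,n}$ its two sides thus differ by $e\,[\cEll_{\{[n]\}}]=24e\lambda^2$ for an integer $e$. Restrict to $\Min{n}$, and invert $\lambda$ and the non-zero integers. The fundamental class remains non-zero, by Lemma \ref{lem:vertex} and the previous proof. The left side becomes $2\lambda^2$. The right side becomes $\lambda^2$ times
\[
12\sum_{b=0}^{n-4}\binom{n-4}{b}\frac{(b+1)!\,(n-b-3)!}{(n-1)!}=12\int_0^1t(1-t)\,dt=2.
\]
Hence $e=0$.
\end{proof}

We now have a $\sT_n$-linear map $\sP_n\to A^*(\G_{1,n})$ sending $\epsilon_S$ to $[\cEll_S]$. By \eqref{eq:strata} and Lemma \ref{lem:T}(1), its image is $R^*(\G_{1,n})$. Let $\sE\subset\sP_n$ be the submodule generated by the $\epsilon_S$. For each $S$, choose elements $b\in\sT_n$ lifting a $\ZZ$-basis of $A^*(\oM_S)$.

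\begin{proposition}\label{prop:E}
The elements $b\,\epsilon_S$ form a $\ZZ[\lambda]$-basis of $\sE$, and there is an exact sequence
\[0\to\sE\to A^*(\G_{1,n})\to A^*(\oM_{1,n})\to0.\]
Over $\CC$ the same holds for $\sE\otimes\CC$ and even Borel--Moore homology with complex coefficients, except that we do not claim surjectivity on the right.
\end{proposition}

\begin{proof}
By (R2) and (R4), $J_S\epsilon_S$ lies in the submodule generated by the $\epsilon_{S'}$ with $\ell(S')>\ell(S)$. So the $b\,\epsilon_S$ span, by Lemma \ref{lem:T}(4).

Given a non-trivial combination of them, choose $S$ of minimal length among the partitions that occur. For any other $S'$ that occurs, $\cEll_{S'}$ misses $\Tail_S$. Moreover $\epsilon_S$ restricts to $[\{o\}\times\oM_S]$. By Lemma \ref{lem:vertex}, the combination has non-zero restriction to $\Tail_S$, in the Chow group and in homology.

Exactness in the middle follows from excision and Lemma \ref{lem:generation}. In homology we use instead that $\Ell_S$ is a vector bundle over $\oM_S\times B\Gm$, so that its homology is spanned by the same classes.
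\end{proof}

\section{The Hodge cohomology of $\oM_{1,n}$ in mixed characteristic}\label{sec:hodge}

In this section $O$ is a discrete valuation ring of residue characteristic $p\ge5$, and its fraction field $k$ is embedded in $\CC$. Let $X=\oM_{1,n}$ over $O$. Differentials are relative to $O$.

Let $\pi\colon X\to\Bcal=\oM_{1,1}$ forget all markings but the last. The base is the weighted projective stack $\mathcal P(4,6)$, with $\Hcal=\OO(1)$. The map $\pi$ is projective. It is smooth away from the normal crossings divisor $D=\pi^{-1}(\infty)$ of curves with a non-separating node, and semistable along $D$.

\subsection{Cycle classes}

\begin{lemma}\label{lem:cl}
There are homomorphisms $\cl\colon A^r(X_k)\to H^r(X,\Omega^r_X)$ that commute with first Chern classes of line bundles on $X$ and give the usual cycle class over $\CC$. They send the pushforward of a boundary stratum of $\oM_{0,n+2}$, under the gluing map onto $D$, to its Gysin class.
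\end{lemma}

\begin{proof}
Let $Y$ be a smooth $O$-scheme. L\"uders \cite[Theorem 1.1]{Lud} proves that, over any excellent discrete valuation ring, the Gersten complex of sheaves
\[\hat{\mathcal K}^M_r\to\bigoplus_{y\in Y^{(0)}}K^M_r(y)\to\bigoplus_{y\in Y^{(1)}}K^M_{r-1}(y)\to\cdots\]
is exact. So it gives a flasque resolution of the image $\mathcal K_r$ of the first map, and $H^r(Y,\mathcal K_r)=A^r(Y)$. The map $d\log\colon\mathcal K_r\to\Omega^r_Y$ then defines $A^r(Y)\to H^r(Y,\Omega^r_Y)$. This commutes with first Chern classes, since the resolution and $d\log$ are compatible with multiplication by units.

The class of an integral subscheme $Z$ comes from $H^r_Z(Y,\Omega^r_Y)$. By depth, this group injects into the local cohomology at the generic point of $Z$. There the class is the \v Cech symbol $d\log t_1\wedge\dots\wedge d\log t_r$ of any regular system of parameters. If $Z$ lies in the special fibre, we can take $t_1\in O$, and the class vanishes. So the map factors through $A^r(Y_k)$.

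For the stack $X$, let $f\colon Y\to X$ be the base change of $\PP^1\to\mathcal P(4,6)$, $(u,v)\mapsto(u^4,v^6)$. This map is finite and flat of degree $24$, tamely ramified, and \'etale over $\infty$. Hence $Y$ is a smooth projective $O$-scheme, and there is a trace $f_*\Omega^*_Y\to\Omega^*_X$ which is $\Omega^*_X$-linear. Put $\cl=\frac1{24}\operatorname{tr}\circ\cl\circ f^*$.

For the last assertion, both classes have support in the image of the stratum, and $f$ is \'etale there. \'Etale locally at the generic point, both are given by the symbol of the smoothing parameters of the nodes, counted with the degree of the gluing map on the stratum.
\end{proof}

\subsection{Relative Hodge cohomology}
Let $\Omega^a_\pi$ be the bundle of relative logarithmic $a$-forms. Since $\Omega^1_\Bcal(\log\infty)\simeq\Hcal^2$, there are exact sequences
\begin{equation}\label{eq:forms}
0\to\Hcal^2\otimes\Omega^{a-1}_\pi\to\Omega^a_X(\log D)\to\Omega^a_\pi\to0.
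\end{equation}
For $n=2$ we have $\pi_*\Omega^1_\pi=\Hcal$ and $R^1\pi_*\OO=\Hcal^{-1}$. Call $x$ and $y$ the corresponding generators of $\pi_*\Omega^1_\pi\otimes\Hcal^{-1}$ and $R^1\pi_*\OO\otimes\Hcal$, normalised so that $xy$ is the class of a point. For general $n$, let $x_i,y_i$ be their pullbacks under the map that remembers $p_i$ and $p_n$. Put $x_n=y_n=0$.

Let $\tau^\mu$ be admissible. The maximal members of its nest and the remaining singletons partition $[n]$. Choose a set $I_\mu\ni n$ of representatives of the parts. Let $\Lambda_\mu$ be the exterior algebra over $O$ on the $x_i,y_i$ with $i\in I_\mu\smallsetminus\{n\}$.

\begin{proposition}\label{prop:relative}
There are free $O$-modules $H^{a,b}$ with $R^b\pi_*\Omega^a_\pi=H^{a,b}\otimes\Hcal^{a-b}$. In the algebra $H=\bigoplus H^{a,b}$ we have $\Delta_{ij}=(x_i-x_j)(y_i-y_j)$, and
\[H=\bigoplus_{\mu\ {\rm admissible}}\tau^\mu\Lambda_\mu.\]
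\end{proposition}

\begin{proof}
We first prove the first assertion, and that $H$ is generated by the $x_i,y_i$ and the tail divisors. We do so for all of Hassett's spaces $\oM_{1,\mathcal A}$ with generic weights \cite[\S\S4--5]{Has}, by induction on $n$.

Write $Y_n$ for the space with very small weights. Forgetting $p_1$ identifies $Y_n$ with the universal curve over $Y_{n-1}$, whose fibres are smooth curves or cycles. On such a fibre, the map to $Y_2$ remembering $p_1$ and $p_n$ at most contracts a rational chain. So $x_1$ generates the dualising sheaf of the fibre and $y_1$ generates its $H^1(\OO)$. By induction $\Omega^1_\pi\simeq\Hcal^{\oplus(n-1)}$, and by Leray--Hirsch $H$ is the exterior algebra on the $x_i,y_i$ with $i<n$.

Now increase the weights, crossing one wall $\sum_{i\in B}a_i=1$ at a time. If $|B|=2$, the space does not change. Otherwise we get the blow-up $X''\to X'$ of the locus $Z$ where the markings in $B$ coincide, with exceptional divisor $E=\Div_B$. The centre $Z$ is a Hassett space with fewer markings.

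\'Etale locally, $X'$ is $Z\times\Aaff^{|B|-1}$ over $\Bcal$. So the blow-up formula for differential forms applies to $\Omega^a_\pi$. It holds over any base ring, as it reduces to Bott's vanishing on projective space. Writing $\mathcal R$ for $R^*\pi_*\Omega^*_\pi$, it gives a long exact sequence
\[\cdots\to\mathcal R(X')\to\mathcal R(X'')\oplus\mathcal R(Z)\to\mathcal R(E)\to\cdots,\qquad\mathcal R(E)=\bigoplus_{e=0}^{|B|-2}\tau_B^e\,\mathcal R(Z).\]
The generators of $\mathcal R(Z)$ are restrictions from $X'$. Hence $\mathcal R(X'')$ is an extension of $\bigoplus_{e\ge1}\tau_B^e\mathcal R(Z)$ by $\mathcal R(X')$, and it has the stated generators. The extension splits in each bidegree because $H^1(\Bcal,\OO)=0$. This completes the induction.

Return to $X$. Being free, $H$ embeds in the cohomology of the fibre $F_n$ of $\pi$ over a smooth complex curve $C$. There we see the formula for $\Delta_{ij}$, and also that $\tau_Bx_i=\tau_Bx_j$ and $\tau_By_i=\tau_By_j$ for $i,j\in B$. By Lemma \ref{lem:T}(3), the map $\bigoplus\tau^\mu\Lambda_\mu\to H$ is surjective.

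Finally, $C\times F_n$ is the Fulton--MacPherson space $C[n]$ \cite{FM}. By Li's theorem \cite[\S4.1]{Li}, its motive is a sum of Tate twists of the motives of $C^{|I_\mu|}$, one for each admissible $\mu$. So the two ranks agree, and the surjection is an isomorphism.
\end{proof}

The connecting map of \eqref{eq:forms} goes from $H^{a,b}\otimes\Hcal^{a-b}$ to $H^{a-1,b+1}\otimes\Hcal^{a-b}$. It is therefore given by an $O$-linear map $N\colon H^{a,b}\to H^{a-1,b+1}$. This map is a derivation. It kills the $y_i$, and it kills the $\tau_B$ because they lift to absolute classes. For $n=2$ it is the Kodaira--Spencer isomorphism, so after rescaling by a unit $Nx_i=y_i$.

\begin{lemma}\label{lem:log}
We have $H^{r-1}(X,\Omega^r_X(\log D))=0$, and there is an exact sequence
\[0\to H^r(X,\Omega^r_X(\log D))\to H^{r,r}\xrightarrow{N}H^{r-1,r+1}\to H^{r+1}(X,\Omega^r_X(\log D))\to0.\]
\end{lemma}

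\begin{proof}
For $-9\le w\le3$, the only non-zero cohomology group of $\Hcal^w$ on $\mathcal P(4,6)$ is $H^0(\OO)=O$. Apply the Leray spectral sequence for $|b-r|\le2$. The group $H^b(X,\Omega^r_\pi)$ is $H^{r,r}$ for $b=r$ and zero otherwise. The group $H^b(X,\Hcal^2\otimes\Omega^{r-1}_\pi)$ is $H^{r-1,r+1}$ for $b=r+1$ and zero otherwise. Now use \eqref{eq:forms}.
\end{proof}

Put $h^{a,b}=\operatorname{rk}H^{a,b}$, so that
\[\sum h^{a,b}u^av^b=\sum_{\mu\ {\rm admissible}}(uv)^{\deg\tau^\mu}\big((1+u)(1+v)\big)^{|I_\mu|-1}.\]
Put $m(s,t)=h^{s+t,s-t}-h^{s+t+1,s-t-1}$.

\begin{lemma}\label{lem:wilson}
The cokernel of $N\colon H^{s,s}\to H^{s-1,s+1}$ is $\bigoplus_{t\ge1}(O/t)^{m(s,t)}$. For $t\ge1$, we have $m(s,t)>0$ if and only if $t\le s\le n-1-t$.
\end{lemma}

\begin{proof}
Split $\tau^\mu\Lambda_\mu$ into blocks according to the degree, $0$, $1$ or $2$, of each index. In a block of total degree $2s$, an even number $2d$ of indices have degree $1$. A monomial is determined by which of these carry an $x$. On this block, our map is the inclusion matrix between $d$-subsets and $(d-1)$-subsets of a set of size $2d$.

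By Wilson's theorem \cite{Wil}, this matrix has a diagonal form over $\ZZ$ in which $t=1,\dots,d$ occurs $\binom{2d}{d-t}-\binom{2d}{d-t-1}$ times. This number is the contribution of the block to $m(s,t)$. If $m(s,t)>0$ then $h^{s+t,s-t}>0$, which forces $t\le s\le n-1-t$. Conversely, in this range there is a block with $\mu=0$ and $d=t$.
\end{proof}

\subsection{Curves of compact type}
Put $\overline\sP=(\sP_n/\sE)\otimes O$, and let $\mathsf B\subset\overline\sP$ be the submodule generated by the $\nu_\sigma$. Then $\overline\sP/\mathsf B$ is the ring $\mathsf C=(\sT_n\otimes O)/(\lambda,G_{ij|hl})$. By Section \ref{sec:relations} and Lemma \ref{lem:cl}, we have a map $\overline\sP\to\bigoplus_rH^r(X,\Omega^r_X)$. Classes supported on $D$ vanish in $H$, so it induces $\mathsf C\to H$.

\begin{lemma}\label{lem:ct}
The map $\mathsf C\to\bigoplus_r\ker(N|_{H^{r,r}})$ is an isomorphism.
\end{lemma}

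\begin{proof}
For $i,j<n$, put $a_i=\Delta_{in}$ and $b_{ij}=a_i+a_j-\Delta_{ij}$. These map to $x_iy_i$ and $x_iy_j+x_jy_i$. In $\mathsf C$ we have $\Delta_{ij}^2=0$ and $a_i\Delta_{ij}=a_ia_j$, and hence
\[a_i^2=0,\qquad a_ib_{ij}=0,\qquad b_{ij}^2=-2a_ia_j.\]
Substituting into $G_{ni|jh}=0$, and then into $G_{ij|hl}=0$, gives
\[b_{ij}b_{ih}=-a_ib_{jh},\qquad b_{ij}b_{hl}+b_{ih}b_{jl}+b_{il}b_{jh}=0.\]

By Lemma \ref{lem:T}(2),(3), the ring $\mathsf C$ is spanned by the products of an admissible $\tau^\mu$ with a monomial in the $a_i,b_{ij}$ with indices in $I_\mu\smallsetminus\{n\}$. The first four relations remove repeated indices. The last one removes crossings among the pairs $\{i,j\}$. So $\mathsf C$ is spanned by the elements
\[\tau^\mu\prod_{i\in A}a_i\prod_{\{i,j\}\in\mathfrak m}b_{ij},\]
where $\mathfrak m$ is a non-crossing perfect matching of a set disjoint from $A$.

In the image of such an element in $H$, the lexicographically first monomial has $x$ on the smaller end of each pair. Its coefficient is $\pm1$, and it determines $\mu$, $A$ and $\mathfrak m$. So these images are part of a basis of $H$, and they lie in $\ker N$. In a block with $2d$ indices of degree $1$ their number is the Catalan number $\binom{2d}{d}-\binom{2d}{d-1}$. By the proof of Lemma \ref{lem:wilson}, this is the rank of the kernel on that block. They therefore form a basis of the kernel.
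\end{proof}

\subsection{Residues}

\begin{theorem}\label{thm:hodge}
The map $\overline\sP\to\bigoplus_rH^r(X,\Omega^r_X)$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\mathcal Q=\Omega^r_X(\log D)/\Omega^r_X$, with the weight filtration of \cite[\S3.1]{Del}. The normalisation of the $c$-fold locus of $D$ is the disjoint union, over necklaces with $c$ parts, of quotients of $\oM_\sigma$ by groups of order at most $2$. By taking residues, $H^b(\operatorname{gr}_c\mathcal Q)$ is a direct summand of $\bigoplus_\sigma H^b(\oM_\sigma,\Omega^{r-c})$.

Keel's construction by blow-ups shows that $H^b(\oM_\sigma,\Omega^a)$ is $A^a(\oM_\sigma)\otimes O$ for $b=a$ and zero otherwise. Consequently $H^b(\mathcal Q)=0$ for $b\ge r$, and
\[H^{r-1}(\mathcal Q)=\operatorname{coker}\big(H^{r-2}(\operatorname{gr}_2\mathcal Q)\to H^{r-1}(\operatorname{gr}_1\mathcal Q)\big).\]
The target is the module of coinvariants of $A^{r-1}(\oM_{0,[n]\cup\{0,\infty\}})\otimes O$ under the exchange of $0$ and $\infty$. The map is the difference of the two Gysin maps. So $H^{r-1}(\mathcal Q)$ is a quotient of $A^{r-1}(\oM_{0,n+2})\otimes O$ by differences of strata that glue to the same stratum of $X$. Lemma \ref{lem:log} gives an exact sequence
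\begin{equation}\label{eq:residue}
0\to H^{r-1}(\mathcal Q)\to H^r(X,\Omega^r_X)\to\ker(N|_{H^{r,r}})\to0,
\end{equation}
whose first map is the Gysin map up to sign.

A stratum of $\oM_{0,[n]\cup\{0,\infty\}}$ is given by the ordered partition $\sigma$ along the chain from $0$ to $\infty$, and by a nest $\mathcal N$ of subsets of its parts. Define $\psi$ by sending it to $\tau_{\mathcal N}\tnu_\sigma\in\mathsf B$. We check that $\psi$ respects rational equivalence.

Keel's ring is the Chow ring of a smooth toric variety whose orbits correspond to the strata \cite{FY}. By \cite{FMSS}, the integral relations among the strata are therefore generated by the divisors of units on the open strata. Such a unit is a product of cross-ratios on the components of the curve, which are of two kinds.
\begin{itemize}
\item On a component of the chain, with coordinate $z$, the cross-ratios are generated up to sign by the $z_i/z_j-1$. Here $i,j$ represent different special points. The image of this relation under $\psi$ is $\tau_{\mathcal N}$ times (R4), since $\lambda\mathsf B=0$.
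\item On the component given by $B\in\mathcal N$, put the node leading to the chain at infinity. The cross-ratios are generated by the $(z_i-z_j)/(z_i-z_h)$, with $i,j,h$ in different children of $B$. The image of this relation is $(\Delta_{ij}-\Delta_{ih})\tau_{\mathcal N}\tnu_\sigma$, which is zero because $\tau_B$ divides $\tau_{\mathcal N}$.
\end{itemize}

So $\psi$ is well defined. It depends only on the glued stratum, hence descends to $\bigoplus_rH^{r-1}(\mathcal Q)$. It is onto $\mathsf B$ by Lemma \ref{lem:T}(1) and (R2). By Lemma \ref{lem:cl}, its composite with $\cl$ is the injection in \eqref{eq:residue}, up to sign. Thus $\mathsf B$ maps isomorphically onto the left term of \eqref{eq:residue}. By Lemma \ref{lem:ct}, $\overline\sP/\mathsf B$ maps isomorphically onto the right term.
\end{proof}

Every finitely generated field of characteristic zero embeds in $\CC$. For each $p$ it is the fraction field of a ring $O$ as above: extend the $p$-adic Gauss valuation from a purely transcendental subfield. Chow groups commute with unions of fields, and $O$ is faithfully flat over $\ZZ_{(p)}$. Theorem \ref{thm:hodge} therefore gives
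\begin{equation}\label{eq:DM}
(\sP_n/\sE)[\tfrac16]\simeq R^*(\oM_{1,n})[\tfrac16]
\end{equation}
over every field of characteristic zero.

\begin{corollary}\label{cor:torsion}
In characteristic zero, the torsion subgroup of $R^r(\oM_{1,n})[\frac16]$ is
\[\bigoplus_{t=1}^{\min(r-1,\,n-r)}\big(\ZZ[\tfrac16]/t\big)^{m(n-r,t)},\]
and all these multiplicities are positive. In particular, part {\rm(3)} of the main theorem holds.
\end{corollary}

\begin{proof}
Take $O=\ZZ_{(p)}$ and $s=n-r$. Serre duality holds on $X$, as a direct summand of duality on the cover $Y$ of Lemma \ref{lem:cl}. It identifies the torsion of $H^r(X,\Omega^r_X)$ with $\operatorname{Ext}^1_O(H^{s+1}(X,\Omega^s_X),O)$. We saw that $\Omega^s_X(\log D)/\Omega^s_X$ has no cohomology in degrees $\ge s$. So $H^{s+1}(X,\Omega^s_X)=H^{s+1}(X,\Omega^s_X(\log D))$. Lemmas \ref{lem:log} and \ref{lem:wilson} compute this group.
\end{proof}

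For $n\le10$ only $t\le4$ occurs, so there is no torsion. For $n=11$ the only contribution is $r=6$, $t=5$, with $m(5,5)=h^{10,0}=1$.

\section{The Chow groups of $\G_{1,n}$}\label{sec:G}

\subsection{A retraction for every $n$}

\begin{theorem}\label{thm:retraction}
Let $O$ and $k$ be as in Section \ref{sec:hodge}. The map $\sP_n\otimes O\to A^*(\G_{1,n})\otimes O$ has a $\sT_n\otimes O$-linear left inverse.
\end{theorem}

\begin{proof}
The map is injective by Proposition \ref{prop:E} and Theorem \ref{thm:hodge}. The latter also gives a decomposition $A^*(\oM_{1,n})\otimes O=\overline\sP\oplus K$ of $\sT_n\otimes O$-modules, with $K=\ker(\cl)$. It suffices to lift $K$ linearly to $A^*(\G_{1,n})\otimes O$. We show that each $\alpha\in K$ has a lift killed by $\lambda^2$. Such a lift is unique because $\sE$ has no $\lambda$-torsion, so it depends linearly on $\alpha$.

Take any lift $\tilde\alpha$. Since $24\lambda^2=\epsilon_{\{[n]\}}$ vanishes on $\oM_{1,n}$, we have $\lambda^2\tilde\alpha\in\sE\otimes O$. The class of $\alpha$ in the complex cohomology of $\oM_{1,n}$ is a sum of classes of type $(r,r)$ with zero Dolbeault class. It is therefore zero. By Proposition \ref{prop:E}, $\tilde\alpha$ is homologous to some $e\in\sE\otimes\CC$, and then $\lambda^2\tilde\alpha=\lambda^2e$ in $\sE\otimes\CC$. As $\sE$ is free over $\ZZ[\lambda]$, the coefficients of $e$ lie in $O$. The required lift is $\tilde\alpha-e$.
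\end{proof}

\subsection{Integer coefficients for $n\le10$}

\begin{theorem}\label{thm:ten}
Let $n\le10$. Then $A^*(\G_{1,n})$ is torsion-free, and it is the quotient of $\sP_n$ by the elements killed by a power of $6$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generation}, $\sP_n\to A^*(\G_{1,n})$ is surjective over $k$ and over every extension of $k$.

We show that the target is torsion-free. Let $V\subseteq\G_{1,n}^{sm}$ be the open substack where elliptic points have at most four branches. Let $F$ be the complement in $V$ of the $\Tail_S$ with $\ell(S)\le4$. It is empty for $n\le4$. Otherwise it is Smyth's space of $4$-stable curves, which is smooth and proper by \eqref{eq:Q}.

The curves in $F$ have no non-trivial automorphisms. Indeed, the tails are rigid, and an automorphism fixes at least five smooth points of the core. A non-trivial automorphism of a smooth core has at most four fixed points. On a cycle it must reverse the orientation, so there are at most two components, each with two fixed smooth points. On at most four branches, some branch carries two of the five points. The automorphism is trivial on that branch, hence on $\Hcal$, and so it is trivial because $U_m$ is a scheme.

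Thus $F$ is a smooth proper algebraic space, and $A^*(F)\to A^*(F_L)$ is onto for every field extension $L$. We use the standard decomposition of the diagonal (compare \cite[\S4]{Tot}). By induction on the dimension of the image in the second factor, every cycle on $F\times F$ is equivalent to a sum of products. Write the diagonal as $\sum\alpha_i\times\beta_i$. Then $\gamma=\sum\deg(\gamma\alpha_i)\beta_i$ for all $\gamma\in A^*(F)$, so $A^*(F)$ is torsion-free. So are the $A^*(\Tail_S)$ with $\ell(S)\le4$, and by Lemma \ref{lem:patch} so is $A^*(V)$. The kernel of $A^*(\G_{1,n})\to A^*(V)$ lies in the free module $\sE$. Hence $A^*(\G_{1,n})$ is torsion-free.

By Theorem \ref{thm:hodge} and Poincar\'e duality over $\CC$, the intersection pairing on $(\sP_n/\sE)\otimes\QQ$ is non-degenerate. Intersection numbers of strata of $\oM_{1,n}$ do not depend on the field. So this space injects into $A^*(\oM_{1,n})\otimes\QQ$ over $k$ as well. By Proposition \ref{prop:E}, the kernel of $\sP_n\to A^*(\G_{1,n})$ is then exactly the torsion subgroup. Finally, $\sP_n[\frac16]$ is torsion-free by Proposition \ref{prop:E}, equation \eqref{eq:DM} and Corollary \ref{cor:torsion}.
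\end{proof}

\begin{example}
For $n=3$, relations (R1) and (R4) give $2\nu_{(1,23)}+2\nu_{(13,2)}=24\lambda(\lambda+\Delta_{12})$ and its two permutations. As there is no torsion, $\nu_{(1,23)}=6\lambda(\lambda+\Delta_{12}+\Delta_{13}-\Delta_{23})$. Hence
\[[\cEll_{1|23}]=12\lambda^2(\lambda+\tau_{12}+\tau_{13}-\tau_{23}+\tau_{123}),\]
in agreement with \cite[Appendix A]{BDL}.
\end{example}

\section{The Chow groups of $\oM_{1,n}(Q)$ for every $n$ and $Q$}\label{sec:Q}

\subsection{Excision}

\begin{lemma}\label{lem:excision}
For every $n$ and $Q$, the kernel of the surjection $A^*(\G_{1,n})\to A^*(\oM_{1,n}(Q))$ is
\[\sum_{S\in Q}\tau_S\,A^*(\G_{1,n})+\sum_{S\notin Q}\sT_n\,\epsilon_S.\]
\end{lemma}

\begin{proof}
We use \eqref{eq:Q}. By Lemma \ref{lem:generation}, the cycles on $\bigcup_{S\notin Q}\Ell_S$ give the second sum.

Let $\Div_S\simeq\G_{1,\ell(S)}\times\oM_S$ be the intersection of the $\Div_B$ over the parts $B$ of $S$ with $|B|\ge2$. Since $Q$ is closed under coarsening, $\bigcup_{S\in Q}\Tail_S=\bigcup_{S\in Q}\Div_S$. By the projection formula, it suffices to prove that the Gysin map $A^*(\G_{1,n})\to A^*(\Div_S)$ is surjective.

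By \cite{Keel}, the Chow ring of $\Div_S\cap\oM_{1,n}$ is $A^*(\oM_{1,\ell(S)})\otimes A^*(\oM_S)$. The first factor extends to $\oM_{1,n}$ through a forgetful map, and the second is generated by restrictions of the $\tau_B$. The rest of $\Div_S$ is a union of strata with an elliptic point. Their closures are Gysin images by \eqref{eq:strata}, and Lemma \ref{lem:generation} finishes the proof.
\end{proof}

\begin{proof}[Proof of parts {\rm(1)} and {\rm(2)} of the main theorem]
Part (1) follows from Theorem \ref{thm:ten} and Lemma \ref{lem:excision}.

For part (2), the map $\sP_n(Q)[\frac16]\to A^*(\oM_{1,n}(Q))[\frac16]$ is well defined by Lemma \ref{lem:excision}, and its image is the tautological subgroup. To prove that it is injective, also modulo an integer, we may assume that $k$ is finitely generated. Fix $p\ge5$ and choose $O$ as in Section \ref{sec:hodge}.

The retraction of Theorem \ref{thm:retraction} maps $\tau_SA^*(\G_{1,n})$ into $\tau_S\sP_n\otimes O$, and it fixes $\epsilon_S$. By Lemma \ref{lem:excision}, it descends to a left inverse of
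\[\sP_n(Q)\otimes O\to A^*(\oM_{1,n}(Q))\otimes O.\]
So this map is injective, and it remains so modulo every integer. Since $O$ is faithfully flat over $\ZZ_{(p)}$ and $p\ge5$ is arbitrary, the result follows.
\end{proof}

\begin{remark}
Over an algebraically closed field, algebraically trivial classes are divisible. In characteristic zero, part (2) therefore shows that no non-zero element of $R^*(\oM_{1,n}(Q))[\frac16]$ is algebraically trivial. This applies to the torsion classes of Corollary \ref{cor:torsion}.
\end{remark}

\subsection{Multiplicative structure}
The stack $\oM_{1,n}(Q)$ is smooth when every $S\in Q$ has at most five parts, and only then. In that case its Chow ring is a quotient of $A^*(\G_{1,n}^{sm})$.

\begin{proposition}\label{prop:ring}
For every $n$, restriction gives an injective ring homomorphism
\[A^*(\G_{1,n}^{sm})\to A^*(\oM_{1,n})\times\prod_{\ell(S)\le5}A^*(\oM_S)[\lambda].\]
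For $n\le10$ the source is torsion-free.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:generation} and Proposition \ref{prop:E}, the kernel of the first component is spanned over $\ZZ[\lambda]$ by the $b\,\epsilon_S$ with $\ell(S)\le5$. The proof of Proposition \ref{prop:E} shows that their images in the other components are independent. For $n\le10$, a torsion class vanishes on the substack $V$ in the proof of Theorem \ref{thm:ten}. So it lies in this free module, and it is zero.
\end{proof}

This determines all products in parts (1) and (2). In the first factor, strata are multiplied by the excess intersection formula of \cite[Appendix A]{GP}. In the other factors, the images of the generators are given by Lemma \ref{lem:T}(4) and Corollary \ref{cor:restriction}, and the product is Keel's. Together with \eqref{eq:DM}, this gives the ring $R^*(\G_{1,n}^{sm})[\frac16]$. For $n\le10$, the integral Chow ring is the subring spanned by the image of $\sP_n$.

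\begin{thebibliography}{FMSS}

\bibitem[BDL]{BDL} L.~Battistella and A.~Di Lorenzo, \emph{Integral Chow rings of modular compactifications of $\M_{1,n\le6}$}, arXiv:2505.04587.

\bibitem[Bel]{Bel} P.~Belorousski, \emph{Chow rings of moduli spaces of pointed elliptic curves}, Ph.D. thesis, University of Chicago, 1998.

\bibitem[Bis]{Bis} E.~Bishop, \emph{The integral Chow ring of $\M_{1,n}$ for $n=3,\dots,10$}, Forum Math. Sigma (2024), arXiv:2311.11408.

\bibitem[BKN]{BKN} S.~Bozlee, B.~Kuo and A.~Neff, \emph{A classification of modular compactifications of the space of pointed elliptic curves by Gorenstein curves}, Algebra Number Theory 17 (2023), 127--163.

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[DLV]{DLV} A.~Di Lorenzo and A.~Vistoli, \emph{Polarized twisted conics and moduli of stable curves of genus two}, arXiv:2103.13204.

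\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[FY]{FY} E.~M. Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. 155 (2004), 515--536.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994), 183--225.

\bibitem[FMSS]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995), 181--193.

\bibitem[Get]{Get} E.~Getzler, \emph{Intersection theory on $\oM_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. 10 (1997), 973--998.

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003), 93--109.

\bibitem[Has]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003), 316--352.

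\bibitem[Kee]{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem[Lar]{Lar} H.~Larson, \emph{Chow rings, cohomology rings, and point counts of moduli spaces of curves}, arXiv:2606.29656.

\bibitem[LP]{LP} Y.~Lekili and A.~Polishchuk, \emph{A modular compactification of $\M_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. 755 (2019), 151--189.

\bibitem[Li]{Li} L.~Li, \emph{Chow motive of Fulton--MacPherson configuration spaces and wonderful compactifications}, Michigan Math. J. 58 (2009), 565--598.

\bibitem[L\"ud]{Lud} M.~L\"uders, \emph{On the relative Gersten conjecture for Milnor $K$-theory in the smooth case}, arXiv:2010.02622.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983.

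\bibitem[Pan]{Pan} R.~Pandharipande, \emph{A geometric construction of Getzler's elliptic relation}, Math. Ann. 313 (1999), 715--729.

\bibitem[Pet]{Pet} D.~Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. 163 (2014), 777--793.

\bibitem[Smy1]{SmyI} D.~I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011), 877--913.

\bibitem[Smy2]{SmyII} D.~I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves II}, Compos. Math. 147 (2011), 1843--1884.

\bibitem[Tav]{Tav} M.~Tavakol, \emph{The tautological ring of $M_{1,n}^{ct}$}, Ann. Inst. Fourier 61 (2011), 2751--2779.

\bibitem[Tot]{Tot} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016), 2079--2133.

\bibitem[Wil]{Wil} R.~M. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs. $k$-subsets}, European J. Combin. 11 (1990), 609--615.

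\bibitem[Zuc]{Zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979), 415--476.

\end{thebibliography}

\end{document}
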